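\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{pf}{\par\smallskip\noindent{\bf Proof:}\ }{\hfill{\bf Q.E.D.}\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{The embedding problem in deformation quantization\\
and an exceptional Poisson algebra of type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Poisson algebra $P$ in characteristic zero we construct a flat
associative deformation whose classical limit contains $P$ as a central
Poisson subalgebra. Thus every Poisson bracket is a first order commutator
once further observables are adjoined, without any smoothness or finiteness
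assumption.\\
We then ask whether the classical limit can be made commutative, i.e.\ whether
$P$ embeds in a Poisson algebra admitting a deformation quantization. The answer
is yes for all reduced Poisson algebras over perfect fields, and no in general:
we exhibit a Poisson algebra of dimension $8250$, built from the Lie algebra
$E_8$, which has no such embedding.
\end{abstract}

\section*{Introduction}

Deformation quantization (cf.\ \cite{BFFLS}) seeks to recover a given Poisson
bracket as the first order commutator of an associative product depending on a
parameter $\la$. This is possible for symplectic manifolds by De Wilde and
Lecomte \cite{DL} and Fedosov \cite{Fed}, and for Poisson manifolds by
Kontsevich \cite{Kon}. In characteristic zero it is also possible for smooth
affine varieties \cite{Yek} and for affine local complete intersections
\cite{Pri}.

For abstract Poisson algebras, where the existence problem was studied in
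\cite{OMY}, the situation is different. Mathieu \cite{Mat} found
finite-dimensional Poisson algebras without any quantization. In infinitely many
variables the wheels in Kontsevich's formula become infinite sums, and Dito
\cite{Dit} and Willwacher \cite{Wil} showed that no universal formula avoids them.

These obstructions concern products on the given space of observables. They leave
open whether one can always quantize after adjoining further observables. Every
Poisson algebra $P$ is a {\em quotient} of a quantizable one, namely of the
symmetric algebra of the Lie algebra $P$; see Shestakov \cite{She} for the use of
such coverings in the theory of Jordan superalgebras. The {\em embedding problem}
asks whether every Poisson algebra is a {\em subalgebra} of a quantizable one.
We do not know a printed source for this formulation, nor any earlier answer beyond
what follows from the existence theorems above. These cover, for instance,
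reduced affine varieties in characteristic zero, by restriction to a dense smooth
affine open subset.

The precise setting is the following. Let $k$ be a field. By a {\em flat algebra}
we mean an associative $k[\la]$-algebra $A$ in which multiplication by $\la$ is
injective. Its {\em classical limit} is $A_0:=A/\la A$. The centre of $A_0$
carries Hayashi's Poisson bracket (see \cite{Hay}, \cite{BG})
\begin{equation}\label{hayashi}
 \{a,b\}:=\la^{-1}(\hat a\hat b-\hat b\hat a)\bmod \la A,
\end{equation}
where $\hat a,\hat b\in A$ are arbitrary lifts. A Poisson algebra is called
{\em quantizable} if it is isomorphic to a commutative classical limit. By
$\la$-adic completion this is equivalent to the existence of a formal associative
deformation of $P$ with the prescribed first order commutator. Borrowing a term
from Jordan algebras, we call $P$ {\em special} if it is a Poisson subalgebra of a
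quantizable Poisson algebra. We shall prove:
\begin{enumerate}
\item In characteristic zero every Poisson algebra embeds, functorially, in the
 centre of a classical limit (Theorem \ref{central}).
\item Over a perfect field of any characteristic every reduced Poisson algebra is
 special (Theorem \ref{reduced}).
\item Over every field of characteristic zero there is a finite-dimensional
 Poisson algebra which is not special (Theorem \ref{exceptional}).
\end{enumerate}
So the embedding problem has a negative answer. The first two statements locate
the obstruction: it requires nilpotent elements, and it disappears if the
adjoined observables are allowed not to commute in the classical limit.

The three sections are independent. In Section 1 we show that Gutt's star-product
preserves the Rees algebra of any Poisson ideal. In Section 2 we embed a Poisson
field in the symbols of an ultraproduct of algebras of differential operators, by a
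recursion of Fedosov type. Section 3 contains the counterexample.

{\bf Notation}: Associative and Poisson algebras and their homomorphisms are
unital, and Poisson algebras are commutative. For a Lie algebra $\g$ with basis
$(x_i)$ we write $S=\bigoplus_d S^d$ for the symmetric algebra and
$\p_i:=\p/\p x_i$. It carries the bracket $\{F,G\}=[x_i,x_j]\,\p_iF\,\p_jG$. In
Sections 1 and 3 repeated basis indices are summed. For an ideal $I\subset S$ we
put $I^j:=S$ if $j\le0$.

\section{A central quantization for every Poisson algebra}

In this section $k$ has characteristic zero.

\subsection{Gutt's star-product and the powers of a Poisson ideal}

Let $\g$ be a Lie algebra of arbitrary dimension. By the Poincar\'e--Birkhoff--Witt
theorem, symmetrization identifies $S[\la]$ with the quotient of the tensor algebra
$T(\g)[\la]$ by the relations $x\otimes y-y\otimes x=\la[x,y]$. The resulting
associative product
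\[
 F*G=\sum_{r\ge0}\la^rC_r(F,G),\qquad C_0(F,G)=FG,\quad C_1(F,G)=\tfrac12\{F,G\},
\]
is Gutt's star-product \cite{Gut}; the sum is finite. It is determined by
\[
 e^a*e^b=\exp\Big(a+b+\sum_{l\ge2}\la^{l-1}z_l(a,b)\Big),\qquad a,b\in\g,
\]
read degree by degree in $a$ and $b$, where $z_l$ is the term of degree $l$ of the
Baker--Campbell--Hausdorff series. Now $\p_i$ acts on $e^a$ as multiplication by
the $i$-th co-ordinate of $a$. Expanding the exponential we therefore see that
$C_r(F,G)$ is a rational linear combination of expressions
\begin{equation}\label{term}
 L_1\cdots L_m\;(\p_{i_1}\cdots\p_{i_q}F)\;(\p_{i_{q+1}}\cdots\p_{i_{r+m}}G).
\end{equation}
Here $L_1,\dots,L_m\in\g$ are Lie monomials of length at least two, in which each of
the symbols $x_{i_1},\dots,x_{i_{r+m}}$ is used exactly once altogether. If $r\ge1$,
then both $F$ and $G$ are differentiated.

\begin{lemma}\label{powers}
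Let $I\subset S$ be a Poisson ideal and let $a,b\ge0$ be integers. Then:
\begin{enumerate}
\item $C_r(I^a,I^b)\subset I^{a+b-r}$ for all $r\ge0$.
\item $C_r(S,I^b)$ and $C_r(I^b,S)$ are contained in $I^{b-r+1}$ for all $r\ge1$.
\end{enumerate}
\end{lemma}
\begin{pf}
If $a\ge1$ we may take $F$ to be a product of $a$ elements of $I$, which we call
marked factors. If $a=0$ we regard $F$ as one unmarked factor. Treat $G$ likewise.
Apply the Leibniz rule to (\ref{term}) and fix one distribution of the $r+m$
derivatives over the factors. Call a summation index {\em good} if its derivative
falls on a marked factor and is the only derivative on that factor. Call it
{\em bad} otherwise.

Suppose that $L_t$ contains at most one bad index. By the Jacobi identity, a
multilinear Lie monomial is an integral combination of right-normed monomials with
a prescribed last entry. We put the bad index, if there is one, in the last place.
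Then $L_t$ is a combination of monomials $[x_i,\xi]$ with $i$ good and $\xi\in\g$.
Let $f$ be the marked factor on which $\p_i$ acts. Summation over $i$ alone gives
\[
 [x_i,\xi]\,\p_if=\{f,\xi\}\in I .
\]
Different monomials $L_t$ use different factors $f$.

Let $n_0,n_1,n_2$ be the numbers of marked factors receiving no derivative, exactly
one, and at least two. Let $d$ be the number of bad indices and $d'$ the number of
derivatives on unmarked factors. Then
\[
 n_0+n_1+n_2=a+b,\qquad n_1+d=r+m,\qquad d\ge2n_2+d' .
\]
At most $\lfloor d/2\rfloor$ of the $L_t$ contain two or more bad indices. Counting
also the undifferentiated marked factors, we find that our term lies in $I^N$ with
\[
 N=n_0+m-\lfloor d/2\rfloor=n_0+n_1-r+\lceil d/2\rceil\ \ge\ a+b-r+\lceil d'/2\rceil .
\]
This proves 1. In the situation of 2.\ we have $d'\ge1$.
\end{pf}

\subsection{The deformed Rees algebra}

Let $P$ be any Poisson algebra and take for $\g$ the Lie algebra $(P,\{~,~\})$.
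The identity of $P$ extends to a surjective Poisson homomorphism $S\to P$. Let $I$
be its kernel, and set
\begin{equation}\label{rees}
 A:=\bigoplus_{j\in\mathbb Z}\la^{-j}I^j\ \subset\ S[\la,\la^{-1}].
\end{equation}

\begin{theorem}\label{central}
For every Poisson algebra $P$ over a field of characteristic zero:
\begin{enumerate}
\item $(A,*)$ is a flat algebra which depends functorially on $P$. As a vector space
 $A_0=\bigoplus_{j\ge0}I^j/I^{j+1}$.
\item The summand $P=S/I$ is a subalgebra of the centre of $A_0$, and a direct
 summand of $A_0$ as a $P$-module.
\item The bracket (\ref{hayashi}) restricts to the given bracket of $P$.
\end{enumerate}
\end{theorem}
\begin{pf}
1. We have $\la A=\bigoplus_j\la^{-j}I^{j+1}\subset A$, which gives the description
of $A_0$. By Lemma \ref{powers}, 1.\ the space $A$ is closed under $*$. It has no
$\la$-torsion since it lies in $S[\la,\la^{-1}]$. A Poisson homomorphism induces a map
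of symmetric algebras which respects $*$ and the ideals $I$.\\
2. Let $F\in S$ and $G\in I^b$, $b\ge0$. By Lemma \ref{powers}, 2.
\[
 F*(\la^{-b}G)\ \equiv\ \la^{-b}FG\ \equiv\ (\la^{-b}G)*F\pmod{\la A}.
\]
Hence $P$ is central and acts on each $I^b/I^{b+1}$ by ordinary multiplication.\\
3. For $F,G\in S$ the element $\la^{-1}(F*G-G*F)-\{F,G\}$ lies in
$\la S[\la]\subset\la A$.
\end{pf}

\noindent{\bf Remarks:}
\begin{enumerate}
\item With the commutative product, (\ref{rees}) is the usual deformation to the
 normal cone. The idea of dividing constraints by $\la$ inside a quantum algebra is
 familiar from microlocal analysis along an involutive submanifold, see \cite{KO}.
 Lemma \ref{powers} shows that for a Poisson ideal, however singular, this division
 destroys no element of $S/I$.
\item In general $A_0$ is not commutative: since $C_2$ is symmetric, the commutator
 of $f/\la$ and $g/\la$ is $\{f,g\}/\la$ modulo $\la A$ for $f,g\in I$. We shall see
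 in Section 3 that noncommutativity cannot always be avoided.
\end{enumerate}

\section{Reduced Poisson algebras}

In this section $k$ is perfect, of arbitrary characteristic. We construct a formal
symplectic realization, as Weinstein \cite{Wei} and Karasev \cite{Kar} did locally
for Poisson manifolds. As in Fedosov's recursion \cite{Fed}, the error at each order
is a cocycle and is removed by a Poincar\'e lemma. To have this lemma for infinitely
many momenta, without infinite sums in the product, we pass to an ultraproduct.

\subsection{An acyclic algebra of symbols}

Let $K$ be a countably generated field extension of $k$. Choose a finite or infinite
sequence $x_1,x_2,\dots$ in $K$ whose differentials form a basis of $\Omega_{K/k}$.
Since $k$ is perfect, the $x_i$ are algebraically independent and $K$ is formally
\'etale over $k[x_1,x_2,\dots]$, see \cite[\S\S25--26]{Mats}. Explicitly, let $C$ be a
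commutative $k$-algebra which is complete and separated with respect to an ideal $J$.
Then a homomorphism $K\to C/J$ has exactly one lift $K\to C$ taking prescribed lifts as
its values on the $x_i$.

Fix $n$. In particular there is a Taylor homomorphism $a\mapsto\sum_\alpha
\p^{[\alpha]}(a)y^\alpha$ from $K$ to $K[[y_i:i\le n]]$ which sends $x_i$ to $x_i+y_i$
for $i\le n$ and fixes the other $x_i$. Its coefficients are the Hasse derivatives. They
are linearly independent over $K$, as one sees on monomials, and satisfy
\[
 \p^{[\alpha]}\circ a=\sum_{\beta\le\alpha}\p^{[\beta]}(a)\,\p^{[\alpha-\beta]},\qquad
 \p^{[\alpha]}\p^{[\beta]}=\binom{\alpha+\beta}{\alpha}\p^{[\alpha+\beta]} .
\]
Consequently
\[
 \DD_n:=\bigoplus_\alpha K[\la]\;\la^{|\alpha|}\p^{[\alpha]}\ \subset\ {\rm End}_k(K)[\la]
\]
is a flat algebra with commutative classical limit $D_n$. The classes $p^{[\alpha]}$ of
the $\la^{|\alpha|}\p^{[\alpha]}$ form a $K$-basis of $D_n$, and
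\begin{equation}\label{canonical}
 \{K,K\}=0,\qquad \{x_i,p^{[\alpha]}\}=-p^{[\alpha-e_i]}\quad(i\le n).
\end{equation}
Here $e_i$ is the $i$-th unit multi-index, and the right hand side is zero if
$\alpha_i=0$.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ and let
$\DD:=\prod_\omega\DD_n$. This is a flat algebra whose classical limit is the
commutative algebra $D:=\prod_\omega D_n$. It contains $K$ diagonally. Put
$\delta_i:=\{x_i,\,\cdot\,\}$.

\begin{lemma}\label{poincare}
Let $(c_{ij})$ be an alternating family in $D$ such that
\begin{equation}\label{closed}
 \delta_ic_{jl}+\delta_jc_{li}+\delta_lc_{ij}=0\qquad\text{for all }i,j,l.
\end{equation}
Then there are $b_i\in D$ with $c_{ij}=\delta_ib_j-\delta_jb_i$ for all $i,j$.
\end{lemma}
\begin{pf}
As a $K$-vector space $D_n$ is a tensor product with one factor for each $x_i$,
$i\le n$. By (\ref{canonical}), $\delta_i$ acts only on the $i$-th factor, and
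surjectively. By the K\"unneth formula the Koszul cochain complex of the $\delta_i$,
$i\le m$, on $D_n$ is exact in positive degrees whenever $m\le n$.

Choose alternating representatives $c_{ij}^{(n)}\in D_n$. Let $m(n)$ be the largest
$m\le n$ such that they satisfy (\ref{closed}) for all $i,j,l\le m$. For fixed $m$ these
are finitely many equations, so $\{n:m(n)\ge m\}\in\omega$. Choose $b_i^{(n)}\in D_n$
with $c^{(n)}_{ij}=\delta_ib^{(n)}_j-\delta_jb^{(n)}_i$ for $i,j\le m(n)$, and put
$b_i^{(n)}:=0$ for $i>m(n)$. The classes $b_i$ of these sequences have the required
property.
\end{pf}

\subsection{The recursion}

Suppose now that $K$ carries a $k$-bilinear Poisson bracket $\{~,~\}_K$. Let $s$ be a
second formal parameter, and extend the bracket of $D$ to $D[[s]]$ coefficientwise.

\begin{prop}\label{realization}
There is a $k$-algebra homomorphism $\rho:K\to D[[s]]$, congruent to the inclusion
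modulo $s$, such that $\{\rho(a),\rho(b)\}=s\,\rho(\{a,b\}_K)$ for all $a,b\in K$.
\end{prop}
\begin{pf}
Every family $X_i\in x_i+sD[[s]]$ determines a unique lift $\rho$ of the inclusion with
$\rho(x_i)=X_i$, and $\rho$ modulo $s^r$ depends only on the $X_i$ modulo $s^r$. The
error
\[
 E(a,b):=\{\rho(a),\rho(b)\}-s\,\rho(\{a,b\}_K)
\]
is an alternating biderivation along $\rho$. It therefore vanishes modulo $s^r$ as soon
as all $E(x_i,x_j)$ do. The Jacobi identities of $D$ and $K$ give
\begin{equation}\label{bianchi}
 \{\rho(a),E(b,c)\}+s\,E(a,\{b,c\}_K)+{\rm cycl.}=0 .
\end{equation}
For $X_i=x_i$ we have $E\equiv0$ modulo $s$. Assume $E\equiv0$ modulo $s^r$ for some
$r\ge1$, and let $c_{ij}$ be the coefficient of $s^r$ in $E(x_i,x_j)$. The coefficient
of $s^r$ in (\ref{bianchi}) yields (\ref{closed}). Take $b_i$ as in Lemma
\ref{poincare} and replace $X_i$ by $X_i-s^rb_i$. Modulo $s^{r+1}$ this leaves $s\rho$
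unchanged and subtracts $s^r(\delta_ib_j-\delta_jb_i)$ from $\{X_i,X_j\}$. Hence the new
error vanishes modulo $s^{r+1}$. The process converges $s$-adically.
\end{pf}

\begin{theorem}\label{reduced}
Every reduced Poisson algebra over a perfect field is special.
\end{theorem}
\begin{pf}
Consider first a countably generated Poisson field $K$. The algebra $\DD((s))$ of formal
Laurent series is flat with respect to the parameter $\la':=s\la$. Its classical limit
is $D((s))$ with the bracket $s^{-1}\{~,~\}$. By Proposition \ref{realization}, $\rho$ is
an injective Poisson homomorphism into it, so $K$ is special.

Products and ultraproducts of flat algebras are flat, and their classical limits are
the corresponding products and ultraproducts. Thus the special algebras are closed
under subalgebras, products and ultraproducts. Every Poisson algebra embeds in an
ultraproduct of its finitely generated Poisson subalgebras. We may therefore assume that
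the given reduced algebra $P$ has at most countable dimension.

Let $\mathfrak p$ be a minimal prime of $P$ and $a\in\mathfrak p$. Since
$P_{\mathfrak p}$ is a field, $ab=0$ for some $b\notin\mathfrak p$. For every $c\in P$ we
get $b\{c,a\}=-a\{c,b\}\in\mathfrak p$, so $\mathfrak p$ is a Poisson ideal. Hence $P$ is
a Poisson subalgebra of the product of the fraction fields of the $P/\mathfrak p$. These
fields are countably generated, and so they are special.
\end{pf}

\noindent{\bf Remark:} The theorem applies to every Poisson algebra of real or complex
valued functions, in particular on infinite-dimensional phase spaces. It is an algebraic
statement: we assert no finiteness of the enlarged algebra and no continuity of its
product.

\section{An exceptional Poisson algebra}

In this section $k$ has characteristic zero and $\g$ is the split simple Lie algebra of
type $E_8$.

\subsection{Construction of the algebra}

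We use the conventions of \cite[Plate VII]{Bou}. The roots are the $\pm\ve_i\pm\ve_j$,
$1\le i<j\le8$, and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus
signs. We write $e_\alpha$ for root vectors and $h_\alpha$ for coroots. The dominant
weights of square length at most $4$ are $0$, the highest root $\theta=\ve_7+\ve_8$, and
$\nu=2\ve_8$. We need the following standard facts.
\begin{itemize}
\item[(a)] The kernel $Z$ of the bracket $\Lambda^2\g\to\g$ is irreducible, and
 $S^2=V(2\theta)\oplus V(\nu)\oplus k$ with $\dim V(\nu)=3875$ (see e.g.\ \cite{Del}).
\item[(b)] The module $\g$ occurs exactly once in $S^3$. Indeed, the polynomial
 covariants $\g\to\g$ form a free module over the invariants, generated by the gradients
 of the basic invariants \cite{Kos}, and the two lowest basic degrees are $2$ and $8$.
\end{itemize}
Put $Q:=V(2\theta)\subset S^2$ and $W:=S^2/Q$. The weights of $W$ have square length at
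most $4$. Hence
\begin{equation}\label{inQ}
 e_\alpha e_\beta\in Q\ \text{ if }(\alpha,\beta)\ge1,\qquad\text{and}\qquad
 h_\alpha e_\alpha\in Q,
\end{equation}
the latter being a nonzero multiple of $\{e_{-\alpha},e_\alpha^2\}$. The weight space
$W_\nu$ is one-dimensional; let $v$ be a generator. It is spanned by the classes of
\begin{equation}\label{seven}
 e_{\ve_8+\ve_j}\,e_{\ve_8-\ve_j},\qquad j=1,\dots,7\quad\text{(no summation)}.
\end{equation}
These products are conjugate up to scalars under the Weyl group, so each of them
represents a nonzero multiple of $v$.

\begin{lemma}\label{cubics}
$S^3=\g\cdot Q=\{Q,Q\}$, where the last two expressions denote linear spans.
\end{lemma}
\begin{pf}
We first compute in $S/(Q)$, whose cubic part is $C:=S^3/\g\cdot Q=\g\cdot W$. Every root
$\gamma$ with $(\gamma,\nu)\ge0$ has inner product at least $1$ with one of the roots
$\ve_8\pm\ve_j$. The coroots of the latter span the Cartan subalgebra. By (\ref{inQ}) and
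(\ref{seven}), the space $\g\cdot v$ is therefore spanned by the products $e_\gamma v$
with $(\gamma,\nu)<0$. Their weights $\nu+\gamma$ differ from $\nu$ and have square length
$4$ or $2$. The submodule $\g\cdot V(\nu)$ is generated from $\g\cdot v$ by the negative
root vectors, so its only possible highest weight is $\theta$. The trivial summand of $W$
contributes a quotient of $\g$. Thus $C$ is a sum of copies of $\g$. But contraction with
the Killing form is an equivariant map $S^3\to\g$ which does not vanish on
$e_\theta^2e_{-\theta}\in\g\cdot Q$. By (b) the only copy of $\g$ in $S^3$ lies in
$\g\cdot Q$, whence $C=0$.

Next let $(e,h,f)$ be the standard $\mathfrak{sl}_2$-triple of $\theta$. The space $Q$
contains $e^2$, hence also $eh$, $h^2-2ef$ and $fh$. From
\[
 \{eh,\,h^2-2ef\}=-6eh^2,\qquad \{e^2,fh\}=2eh^2-4e^2f
\]
we obtain $e^2f\in\{Q,Q\}$. The tensor product $e^2\otimes f$ of a highest and a lowest
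weight vector generates the module $Q\otimes\g$. Hence
$\g\cdot Q\subset\{Q,Q\}\subset S^3$.
\end{pf}

Let $I:=(Q)$, which is a Poisson ideal, and let
\[
 R:=S/I=k\oplus\g\oplus W,\qquad \dim R=4125 .
\]
This is Zhu's $C_2$-algebra of the affine vertex algebra of $E_8$ at level one. It is
known to be larger than its obvious quantum counterpart $U(\g)/(e_\theta^2)$, see
Gaberdiel and Gannon \cite{GG}. The dual space $R^*$ is a Poisson module by
$(a\psi)(b):=\psi(ab)$ and $\{a,\psi\}(b):=-\psi(\{a,b\})$. Our example is the Poisson
algebra
\begin{equation}\label{P}
 P:=R\oplus R^*,\qquad R^*\cdot R^*=\{R^*,R^*\}=0 .
\end{equation}
Let $\eta\in R^*$ be the projection onto $k$, and regard $W^*$ as a subspace of $R^*$.
Then in $P$
\begin{equation}\label{pairing}
 q\,\psi=\psi(q)\,\eta\qquad(q\in W,\ \psi\in W^*).
\end{equation}

\begin{lemma}\label{elements}
The following holds:
\begin{enumerate}
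\item $Z$ is spanned by elements $a\wedge b$ with $[a,b]=0$, $a^2\in Q$, $b^2\in Q$ and
 $ab\notin Q$.
\item There are $y,y'\in\g$, $x\in W$ and $\phi\in W^*$ such that in $P$
\[
 yx=xy'=y'\phi=\phi y=0,\qquad \phi\cdot\{x,\{y,y'\}\}=\eta .
\]
\end{enumerate}
\end{lemma}
\begin{pf}
1. The two factors of a product (\ref{seven}) form such a pair, and so do their images
under automorphisms of $\g$. The span is thus a nonzero submodule of $Z$, and (a)
applies.\\
2. Let $y,y'$ be root vectors for $\frac12(1,\dots,1)$ and
$\frac12(-1,\dots,-1,1,1)$. These roots add up to $\theta$, so $[y,y']$ is a nonzero
multiple of $e_\theta$. Let $\phi\ne0$ vanish on all weight spaces except $W_\nu$. The
weights of $y\cdot\g$ and $y'\cdot\g$ have last co-ordinate at most $3/2$, whence
$y\phi=y'\phi=0$. Put $x:=\{e_{-\theta},v\}$. Then $yx=xy'=0$ since $R$ has no cubic
part. As $(\nu,\theta)=2$, the bracket $\{e_\theta,x\}$ is a nonzero multiple of $v$. The
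last equation follows from (\ref{pairing}) after rescaling $\phi$.
\end{pf}

\subsection{The obstruction}

Let $A$ be a flat algebra with commutative classical limit $A_0$. On $A$ define
$a\circ b:=\frac12(ab+ba)$ and $\{a,b\}:=\la^{-1}(ab-ba)$. The bracket is a biderivation
of $\circ$, and we have the classical identity
\begin{equation}\label{assoc}
 (a\circ b)\circ c-a\circ(b\circ c)=\tfrac14\la^2\{b,\{a,c\}\}.
\end{equation}
Hence $B:=A/\la^2A$ is a Poisson algebra under $\circ$ and $\{~,~\}$. Multiplication by
$\la$ identifies $A_0$ with the ideal $\la B$, and $\{\la B,\la B\}=0$.

\begin{lemma}\label{gauss}
Let $a,b,c,t\in B$ and $u_1,\dots,u_4\in A_0$ satisfy
\[
 a\circ b=\la u_1,\quad b\circ c=\la u_2,\quad c\circ t=\la u_3,\quad t\circ a=\la u_4 .
\]
Then $u_1u_3-u_2u_4$ is the image of $\frac14\,t\circ\{b,\{a,c\}\}$ in $A_0$.
\end{lemma}
\begin{pf}
Lift $a,b,c$ to $A$, and define lifts of $u_1,u_2$ by the first two equations. Dividing
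(\ref{assoc}) by $\la$ gives $u_1\circ c-a\circ u_2=\frac14\la\{b,\{a,c\}\}$. Pass to $B$,
where $\circ$ is associative, and multiply by $t$. The left hand side becomes
$\la(u_1u_3-u_2u_4)$.
\end{pf}

The $u_i$ need not belong to the Poisson algebra we started from, so the term
$u_1u_3-u_2u_4$ can absorb the double bracket in a larger algebra. For the algebra
(\ref{P}) this is prevented by the equality $S^3=\{Q,Q\}$.

\begin{theorem}\label{exceptional}
Every Poisson homomorphism from the $8250$-dimensional algebra (\ref{P}) to a quantizable
Poisson algebra maps $\eta$ to zero. In particular, $P$ is not special.
\end{theorem}
\begin{pf}
Let $\chi:P\to A_0$ be such a homomorphism. We also write $\chi$ for the composite
$S\to R\to A_0$. Choose a linear lift $\sigma:\g\to B$ of $\chi|_{\g}$ and extend it to an
algebra homomorphism $\sigma:S\to(B,\circ)$. Define linear maps $u:I\to A_0$ and
$w:\Lambda^2\g\to A_0$ by
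\[
 \sigma(F)=\la\,u(F),\qquad \{\sigma(a),\sigma(b)\}=\sigma([a,b])+\la\,w(a\wedge b).
\]
By the Leibniz rule we have, for all $F,G\in S$,
\[
 \{\sigma(F),\sigma(G)\}=\sigma(\{F,G\})+\la\,\chi(\p_iF\,\p_jG)\,w(x_i\wedge x_j).
\]
For $F,G\in I$ the left hand side lies in $\{\la B,\la B\}=0$, whence
\begin{equation}\label{uw}
 u(\{F,G\})=-\chi(\p_iF\,\p_jG)\,w(x_i\wedge x_j)\qquad(F,G\in I).
\end{equation}
Let $J$ be the ideal of $A_0$ generated by $w(Z)$. We proceed in three steps.

{\em Step 1: $\chi(\eta)J=0$.} Take $a,b$ as in Lemma \ref{elements}, 1. Since
$\{a^2,b^2\}=0$, equation (\ref{uw}) gives $\chi(ab)\,w(a\wedge b)=0$. Choose
$\psi\in W^*$ with $\psi(ab)=1$ and multiply by $\chi(\psi)$. By (\ref{pairing}) we get
$\chi(\eta)\,w(a\wedge b)=0$, and these elements $a\wedge b$ span $Z$.

{\em Step 2: change of the lift.} Choose a linear right inverse $\kappa:\g\to\Lambda^2\g$
of the bracket and put $\tau:=w\kappa$. Let $\sigma':S\to B$ be the algebra homomorphism
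with $\sigma'(a)=\sigma(a)+\la\tau(a)$ for $a\in\g$. For $F\in I$ we have
$\sigma'(F)=\la u'(F)$, where
\[
 u'(F)=u(F)+\chi(\p_lF)\,\tau(x_l).
\]
Let $F,G\in Q$. In
\[
 \p_l\{F,G\}=\{\p_lF,G\}+\{F,\p_lG\}+\p_iF\,\p_jG\;\p_l[x_i,x_j]
\]
the first two terms lie in $I$ and are annihilated by $\chi$. Together with (\ref{uw})
this yields
\[
 u'(\{F,G\})=-\chi(\p_iF\,\p_jG)\;w\big(x_i\wedge x_j-\kappa[x_i,x_j]\big).
\]
The argument of $w$ lies in $Z$, and $\p_iF\,\p_jG$ is quadratic. By Lemma \ref{cubics} it
follows that
\begin{equation}\label{cubicdefect}
 u'(S^3)\subset\chi(W)\,J .
\end{equation}

{\em Step 3: conclusion.} Take $y,y',x,\phi$ from Lemma \ref{elements}, 2. Choose a
representative $\tilde x\in S^2$ of $x$ and a lift $t\in B$ of $\chi(\phi)$. Lemma
\ref{gauss} applies to $a=\sigma'(y)$, $b=\sigma'(\tilde x)$, $c=\sigma'(y')$ and $t$, and
gives
\[
 \tfrac14\chi(\eta)=u_1u_3-u_2u_4 .
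\]
Here $u_1=u'(y\tilde x)$ and $u_2=u'(\tilde xy')$ lie in $\chi(W)J$ by
(\ref{cubicdefect}). For $q\in S^2$ we evaluate $\sigma'(q)\circ\sigma'(y')\circ t$ in two
ways. Using (\ref{cubicdefect}), (\ref{pairing}) and Step 1, we find
\[
 \chi(q)\,u_3=\chi(\phi)\,u'(qy')\ \in\ \chi(\phi\cdot W)\,J=\chi(\eta)\,J=0 .
\]
Thus $\chi(W)u_3=0$, and in the same way $\chi(W)u_4=0$. Hence $u_1u_3=u_2u_4=0$, and
$\chi(\eta)=0$.
\end{pf}

\begin{cor}
In characteristic zero the class of special Poisson algebras is not closed under
homomorphic images. In particular it cannot be defined by identities.
\end{cor}
\begin{pf}
The algebra (\ref{P}) is a quotient of the symmetric algebra of its underlying Lie
algebra, which is quantized by Gutt's star-product.
\end{pf}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The corollary is the Poisson analogue of Cohn's theorem on special Jordan algebras
 \cite{Coh}.
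\item By Theorem \ref{central} the algebra (\ref{P}) does embed in the centre of a
 noncommutative classical limit. There the commutator of $u(F)$ and $u(G)$ need not vanish,
 and (\ref{uw}) is no longer available.
\item We do not claim that the dimension $8250$ is minimal. Nor do we know whether Theorem
 \ref{central} has an analogue in positive characteristic.
\end{enumerate}

\end{document}
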